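\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\IR}{\mathbb{R}}
\newcommand{\E}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{On the Dynamic Pull-in Voltage in the Hyperbolic MEMS Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $u_{tt}+\alpha u_t-\Delta u=\lambda(1-u)^{-2}$ for an electrostatically actuated membrane that starts from rest. It has been expected that a sharp {\it dynamic pull-in voltage} separates global existence from touchdown, and that inertia places this voltage strictly below the static pull-in voltage $\lambda^*$. We disprove both statements. For every $\alpha>0$ there is a smooth convex planar domain on which the membrane touches down at a voltage $\lambda_0$, yet relaxes to equilibrium at every voltage in $[2\lambda_0,8\lambda_0]$. The ratio $\lambda_0/\lambda^*$ can be made arbitrarily small. On the other hand, on any fixed domain of dimension at most three, the dynamic pull-in voltage exists and is exactly $\lambda^*$ once $\alpha$ is large enough.
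\end{abstract}

\section{Introduction}

This paper is concerned with the problem
$$
\left\{\begin{array}{ll}
u_{tt}+\alpha u_t-\Delta u=\lam F(u) & \hbox{in }(0,T)\times\Omega,\\[1mm]
u=0 & \hbox{on }(0,T)\times\partial\Omega,\\[1mm]
u=u_t=0 & \hbox{at }t=0,
\end{array}\right. \eqno{(H_{\lam,\alpha})}
$$
where $F(u)=(1-u)^{-2}$, $\lam>0$, $\alpha\ge0$, and $\Omega$ is a smooth bounded domain in $\IR^N$ with $N\le3$. By standard semigroup theory there is a unique maximal solution $u<1$ with
\[
(u,u_t,u_{tt})\in C\big([0,T);(H^2\cap H^1_0)\times H^1_0\times L^2\big).
\]
Since $F'$ is bounded on $(-\infty,M]$ for each $M<1$, the time $T$ can be finite only if $\sup u=1$. We say that $u$ \emph{touches down} if $T<\infty$, and that it is \emph{global} otherwise.

The steady states solve $-\Delta u=\lam F(u)$ with zero boundary values. We shall need the following facts about them \cite{GG1} and about the associated heat flow \cite{GG2,FMPS}.

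\begin{prop}\label{known}
Let $N\le3$. There is $\lam^*=\lam^*(\Omega)\in(0,\infty)$ such that a steady state exists if and only if $\lam\le\lam^*$. For these $\lam$ the following hold.
\begin{enumerate}
\item There is a minimal steady state $u_\lam$. It is classical, and it is continuous and increasing in $\lam\in[0,\lam^*]$. We write $u^*=u_{\lam^*}$.
\item The first Dirichlet eigenvalue $\mu_1(\lam)$ of $\cA_\lam:=-\Delta-\lam F'(u_\lam)$ is positive for $\lam<\lam^*$, and $\mu_1(\lam^*)=0$.
\item The solution of $p_t-\Delta p=\lam F(p)$ with zero initial and boundary values is global, satisfies $0\le p\le u_\lam$, and converges uniformly to $u_\lam$.
\end{enumerate}
\end{prop}

When $N=2$, problem $(H_{\lam,\alpha})$ is the basic model of a Micro-Electro-Mechanical System (MEMS) with inertia \cite{PB}. A membrane spanning $\Omega$ is attracted by a plate at distance $1$, and a voltage proportional to $\sqrt\lam$ is switched on at time $0$. As usual we call $\lam$ itself the voltage, and $\lam^*$ the \emph{static pull-in voltage}. For $\alpha>0$, a change of the time scale gives the equivalent form $\gamma^2u_{tt}+u_t-\Delta u=\lam F(u)$ with $\gamma=1/\alpha$.

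A number $\lam^{dyn}$ is a \emph{dynamic pull-in voltage} if $u$ is global for $\lam<\lam^{dyn}$ and touches down for $\lam>\lam^{dyn}$. Without inertia ($\gamma=0$), the maximum principle leads to $\lam^{dyn}=\lam^*$ \cite{GG2,FMPS}. With inertia, the expected picture is set out in the survey of Lauren\c{c}ot and Walker \cite[Section 1.3]{LW}:
\begin{itemize}
\item[(I)] a dynamic pull-in voltage exists;
\item[(II)] it satisfies $\lam^{dyn}<\lam^*$ for every $\gamma>0$.
\end{itemize}
The evidence goes back to the computations of Chang and Levine \cite{CL} and Smith \cite{S} without damping. It also includes the computations of Flores \cite{F1} and Flores and Smyth \cite{FS} with damping, and the experiments in \cite{SDSP}. The rigorous results known to us are of two kinds.
\begin{itemize}
\item Touchdown occurs for large $\lam$, and the solution is global for small $\lam$ if $\alpha>0$ or $N=1$. See \cite{CL,S,F1,LLZ,KLNT}. The limit $\gamma\to0$ is studied in \cite{LLZ}.
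\item For the mass-spring model with one degree of freedom, Flores \cite{F2} obtained a sharp threshold by phase plane analysis.
\end{itemize}
These results do not determine the behavior of the membrane at intermediate voltages. We show that (I) and (II) are both false.

In section 2 we disprove (I), for every $\alpha>0$, on a convex domain in the physical dimension $N=2$. The domain is a thin lens which focuses the vibrations produced by switching on the voltage. The focusing is sharp at one voltage and is blurred at larger ones. The same construction shows that touchdown from rest can occur at an arbitrarily small fraction of $\lam^*$, with or without damping.

In section 3 we disprove (II) on every domain: for all large $\alpha$, the solution is global if and only if $\lam\le\lam^*$. We also show that touchdown does occur below $\lam^*$ when $\alpha$ is small. We do not decide whether (I) holds for $\alpha=0$, or for all $\alpha$ on particular domains such as an interval or a disc.

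As for notation, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and inner product of $L^2(\Omega)$, and $\|\cdot\|_\infty$ is the supremum norm in space. We write $f\lesssim g$ or $f=O(g)$ if $|f|\le Cg$, with $C$ independent of the small parameters at hand, and $f\asymp g$ if the reverse bound holds as well. We set $G(u)=(1-u)^{-1}$, so that $G'=F$.

\section{Non-existence of a dynamic pull-in voltage on convex domains}

The main result of the paper is the following.

\begin{thm}\label{main}
Let $\alpha\ge0$ and $0<\eta<1$. There exist a smooth bounded convex domain $\Omega\subset\IR^2$ and a voltage $\lam_0$, with $0<8\lam_0<\eta\lam^*(\Omega)$, such that:
\begin{enumerate}
\item The solution of $(H_{\lam_0,\alpha})$ touches down.
\item If $\alpha>0$ and $\lam\in I:=(0,\lam_0/2]\cup[2\lam_0,8\lam_0]$, then the solution of $(H_{\lam,\alpha})$ is global, satisfies $|u|\le\eta$, and converges uniformly to $u_\lam$.
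\end{enumerate}
\end{thm}

\begin{cor}
For every $\alpha>0$ there is a smooth convex planar domain with no dynamic pull-in voltage. For every $\alpha\ge0$ and $c>0$, the condition $\lam\le c\lam^*(\Omega)$ fails to prevent touchdown on some smooth convex planar domain.
\end{cor}

\begin{remark}\rm
The idea is as follows. The domain is close to $\{|hx|<1,\ |y|<\frac\pi2\cos hx\}$ with $h$ small. This resembles a thin spherical lune, and on a sphere the geodesics normal to a meridian all meet at its pole. A vibration of amplitude $\lam$, spread over a length $1/h$, therefore concentrates at time $\pi/(2h)$ on a length of order $1$, with amplitude $\lam h^{-1/2}$. This causes touchdown when $\lam$ is about $h^{1/2}$. Over such a long time the term $2\lam u$ in $\lam F(u)$ alters the rays appreciably. We correct the shape for this effect at $\lam=\lam_0$, and the lens is then out of focus for $\lam\in I$. Large amplitudes produced by dispersive focusing are familiar from other equations; see Bona and Saut \cite{BS}.
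\end{remark}

If $u$ solves $(H_{\lam,\alpha})$ on $\Omega$, then $u(\cdot/\varrho,\cdot/\varrho)$ solves $(H_{\lam/\varrho^2,\alpha/\varrho})$ on $\varrho\Omega$, and $\lam^*(\varrho\Omega)=\lam^*(\Omega)/\varrho^2$. For a given $\eta$ it is thus enough to treat $\alpha=0$ and one positive $\alpha$ of our choice.

\subsection{The parameters and the domain}

Throughout this section $j$ and $l$ are odd positive integers. On $|\theta|\le\pi/2$ we set
\[
e_j(\theta)=\sqrt{2/\pi}\,\cos j\theta,\qquad
P(\theta)=\tfrac12\big(\tfrac{\pi^2}{4}-\theta^2\big)=\sum_jc_je_j,\qquad
p_j=6\int_{-\pi/2}^{\pi/2}Pe_j^2\,d\theta .
\]
Then $c_1>0$, $c_j=O(j^{-3})$ and $p_j=O(1)$. The profile at the focus will be a multiple of
\[
Z(t,x,y)=c_1e_1(y)\,\re\Psi(t,x),\qquad
\Psi(t,x)=\frac{e^{-i\pi/4}}{\sqrt{2\pi}}\int_{-1}^1(\cos q)^{3/2}e^{-i(x\tan q+t\sec q)}\,dq .
\]
This function solves $Z_{tt}=\Delta Z$ in the strip $|y|<\pi/2$, vanishes on its boundary, and has bounded derivatives. Moreover $Z(0,0,0)>0$, and $|Z|\lesssim|t|^{-1/2}$ by van der Corput's lemma in the variable $\tan q$. Hence
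\[
\bar Z(t):=\sup_{t'\le t}\ \sup_{x,\,|y|\le\pi/2}Z(t',x,y)
\]
is continuous and nondecreasing, tends to $0$ at $-\infty$, and is positive at $0$. At most countably many of its values are taken more than once. We can therefore fix $A>0$ and $t_0\in\IR$ such that
\begin{equation}\label{level}
A\bar Z(t)<1\ \hbox{ for }t<t_0,\qquad A\bar Z(t)>1\ \hbox{ for }t>t_0 .
\end{equation}

Let $h=1/(4n+2)$, where $n$ is a large integer, and put
\[
L=\log(1/h),\qquad \E=\exp(-L^{4/5}),\qquad \delta=\exp(-L^{9/10}).
\]
Define $\beta$ by $e^{\pi\beta}=L^{3/4}$ in the damped case, and let $\beta=0$ in the undamped case. We take
\[
\alpha=2\beta h,\qquad \lam_0=Ah^{1/2}e^{\pi\beta/2},\qquad t_1=\frac{5\pi}{4h}.
\]
For all fixed $c,C>0$ we have, as $h\to0$,
\begin{equation}\label{scales}
\lam_0^2/h\lesssim L^{3/4},\qquad e^{CL^{3/4}}\ll\E^{-c},\qquad \E^{-C}\ll\delta^{-c},\qquad \delta^{-C}\ll h^{-c}.
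\end{equation}
All estimates below are for small $h$. They are uniform in $\lam\in I\cup\{\lam_0\}$ and in $j\le1/\E$. We call a function \emph{tame} if it and each of its derivatives are $O(\delta^{-C})$, where $C$ may depend on the order of the derivative.

Define a smooth positive even function $w(X)$, for $|X|<\pi/2$, by
\begin{equation}\label{width}
w^{-2}-2\lam_0-p_1\lam_0^2w^2=\sec^2X .
\end{equation}
Then $w\le\cos X$, and $w=\cos X+O(\lam_0)$ in every $C^m$ norm on $K:=[-\frac65,\frac65]$. We use the coordinates
\[
x=\frac Xh-\frac h2\,\theta^2w(X)w'(X),\qquad y=\theta w(X),\qquad X\in K,\quad|\theta|\le\frac\pi2 .
\]
The map $(X,\theta)\mapsto(hx,y)$ is $C^2$-close to $(X,\theta\cos X)$. So it is a diffeomorphism onto its image, and the sides $\theta=\pm\pi/2$ are graphs $y=\pm y_h(x)$, with $y_h\le\pi/2$ strictly concave. By rounding four corners we obtain a smooth convex domain $\Omega$ with
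\[
\{|hx|<1-\E/2,\ |y|<y_h(x)\}\subset\Omega\subset\{|hx|<1,\ |y|<y_h(x)\}.
\]
Its area is $O(1/h)$. In the variables $\xi=X/h$ and $\theta$, the Euclidean metric is $d\xi^2+w^2d\theta^2+O(h^2)$, and the same error bound holds for its derivatives. Consequently
\begin{equation}\label{lap}
\Delta(w^{-1/2}f)=w^{-1/2}\big(h^2f_{XX}+w^{-2}f_{\theta\theta}\big)+h^2\mathcal Df,
\end{equation}
where $\mathcal D$ is an operator of order two in $h\partial_X$ and $\partial_\theta$ with uniformly bounded coefficients.

The first part of the next lemma is a form of the Brezis--Gallouet inequality \cite{BG} that is uniform in $h$.

\begin{lemma}\label{static}
\begin{enumerate}
\item For $v\in H^2\cap H^1_0(\Omega)$ we have $\|v\|\le\|\nabla v\|\le\|\Delta v\|$ and
\begin{equation}\label{BG}
\|v\|_\infty\lesssim L^{1/2}\|\nabla v\|+h^2\|\Delta v\|.
\end{equation}
\item We have $\lam^*(\Omega)\ge2/27$ and $0\le u_\lam\lesssim\lam$. Moreover $u_\lam=\lam w^2P+O(\lam_0^2)$ where $|X|\le1-\E$.
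\end{enumerate}
\end{lemma}

\begin{proof}
1) The domain lies in a strip of width $\pi$, so $-\Delta\ge1$. Its Dirichlet heat kernel is dominated by that of the plane. Hence the spectral projector on $2^m\le\sqrt{-\Delta}<2^{m+1}$ has norm $O(2^m)$ from $L^2$ to $L^\infty$. Sum over $2^m\le h^{-2}$ using the Cauchy--Schwarz inequality, and bound each remaining piece by $C2^{-m}\|\Delta v\|$.

2) For $\lam\le2/27$ the function $\frac98\lam(4-y^2)$ is at most $1/3$, and is therefore a supersolution. This gives the first two claims. By (\ref{lap}), $f=u_\lam-\lam w^2P$ satisfies $|\Delta f|\lesssim\lam_0^2$. On $\partial\Omega$ it is $O(\lam)$, and it vanishes there for $|x|<\ell:=(1-\E/2)/h$. The maximum principle gives
\[
|f|\lesssim\lam_0^2(4-y^2)+\lam\,\frac{\cosh(x/2)\cos(y/2)}{\cosh(\ell/2)},
\]
and the last term is $O(e^{-\E/(5h)})$ for $|X|\le1-\E$.
\end{proof}

\subsection{Focusing waves in one dimension}

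We write $s=ht$, $\tau=s-\pi/2$ and $\Box=\partial_s^2-\partial_X^2$. The transverse mode $e_j$ will be governed by the operator $\hbar^2\Box+V_j$, where
\[
\hbar=h/j,\qquad V_j=w^{-2}-j^{-2}\big(2\lam+p_j\lam^2w^2\big).
\]
By (\ref{width}), in every $C^m(K)$,
\begin{equation}\label{V}
V_j=\sec^2X+\sigma_j+O(\lam_0^2),\qquad\sigma_j=2(\lam_0-\lam/j^2).
\end{equation}
We call the mode \emph{tuned} if $\lam=\lam_0$ and $j=1$. In that case $V_j=\sec^2X$ exactly. All other modes are \emph{detuned}, and for them the choice of $I$ gives
\begin{equation}\label{detuned}
\tfrac29\lam_0\le|\sigma_j|\le14\lam_0 .
\end{equation}
Let $\chi(X)$ be an even cutoff, equal to $1$ for $|X|\le1-2\E$ and supported in $|X|<1-\E$, with $\chi^{(m)}=O(\E^{-m})$. Put $g=\chi w^{5/2}$. The total variation of $g$ is bounded independently of $h$.

\begin{lemma}\label{wave}
For each $j\le1/\E$ there is a smooth complex function $\psi=\psi_j(s,X)$ on $[0,\frac{5\pi}4]\times\IR$, supported in $|X|<1-\E$, with the following properties. We write $\psi^\sharp=|\psi|+|\hbar\psi_s|+|\hbar\psi_X|$.
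\begin{enumerate}
\item $\re\psi=g$ and $\re\psi_s=0$ at $s=0$.
\item $\|\psi^\sharp(s)\|_{L^2(\IR)}\lesssim1$, $\|\hbar^2D^2\psi(s)\|_{L^2(\IR)}\lesssim\delta^{-C}$, and
\[
\int_0^{5\pi/4}\|(\hbar^2\Box+V_j)\psi\|_{L^2(\IR)}\,ds\lesssim\hbar\,\delta^{1/2}.
\]
\item For $|\tau|\ge2\delta$ we have $\psi=B_je^{i\varphi_j/\hbar}$, with $B_j$ and $\varphi_j$ tame and $\varphi_j$ real. On the support of $B_j$ we have $D\varphi_j=D\varphi^0+O(\lam_0\delta^{-C})$, where $\varphi^0$ does not depend on $j$ and $(\varphi^0_s)^2-(\varphi^0_X)^2=\sec^2X$.
\item For the tuned mode, $\psi^\sharp\lesssim(|\tau|+h)^{-1/2}$. For a detuned mode, $\psi^\sharp\lesssim(\hbar\lam_0)^{-1/4}$ everywhere, and $\psi^\sharp\lesssim|\tau|^{-1/2}$ for $|\tau|\ge C_0\lam_0$, where $C_0$ is a constant.
\item For the tuned mode, $h^{1/2}\psi(\frac\pi2+ht,h\xi)\to-\Psi(t,\xi)$ as $h\to0$, uniformly for bounded $t$ and $\xi\in\IR$. The $t$-derivatives converge locally uniformly.
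\end{enumerate}
\end{lemma}

\begin{proof}
We follow the WKB--Maslov construction \cite{MF} and keep track of the parameters. We drop the index $j$.

\smallskip\noindent{\it The rays.} For $q\in K$, let $(Q,k)(s,q)$ be the trajectory of the Hamiltonian $H=(k^2+V(Q))^{1/2}$, and $S(s,q)$ its action:
\[
Q_s=k/H,\qquad k_s=-V'(Q)/(2H),\qquad S_s=kQ_s-H,\qquad (Q,k,S)|_{s=0}=(q,0,0).
\]
Then $H=V(q)^{1/2}$ along the ray. Since $V$ is even and strictly convex, $|Q|\le|q|$. Differentiating in $s$ shows that $S_q=kQ_q$. For the potential $\sec^2X+\sigma$, with $\sigma$ constant, the rays are explicit:
\begin{equation}\label{rays}
\sin Q=\sin q\,\cos\big(s(1+\sigma\cos^2q)^{-1/2}\big).
\end{equation}
By (\ref{V}), the actual rays differ from these by $O(\lam_0^2)$ in every $C^m$ norm. It follows that
\begin{equation}\label{jac}
-Q_q/\tau\asymp1\quad\hbox{for }|\tau|\ge C_0\lam_0,\ \hbox{ and for all }\tau\ne0\hbox{ if the mode is tuned}.
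\end{equation}
For $|\tau|\le2\delta$ it also follows that, in every $C^m(K)$,
\begin{equation}\label{near}
k=-\tan q+o(1),\qquad Q=-\tau\sin q+\tfrac\pi4\sigma\sin q\cos^2q+O(\tau^2+\lam_0^2).
\end{equation}

\smallskip\noindent{\it Away from the focus.} Let $|\tau|\ge\delta$. Since $\delta\gg\lam_0$, by (\ref{jac}) we may define tame functions $\varphi$ and $B$ by
\[
\varphi(s,Q(s,q))=S(s,q),\qquad B(s,Q(s,q))=\nu\,g(q)|Q_q|^{-1/2},
\]
where $\nu=1$ for $\tau<0$ and $\nu=-i$ for $\tau>0$. Then $\varphi_X=k$ and $\varphi_s=-H$, so $\varphi_s^2-\varphi_X^2=V$. Since $B^2HQ_q$ is constant along rays, we also have $(B^2\varphi_s)_s=(B^2\varphi_X)_X$. Hence $\psi^{out}=Be^{i\varphi/\hbar}$, extended by zero, satisfies
\begin{equation}\label{resout}
(\hbar^2\Box+V)\psi^{out}=\hbar^2(\Box B)e^{i\varphi/\hbar}=O(\hbar^2\delta^{-C}).
\end{equation}
At $s=0$ we have $\varphi=0$, $B=g$ and $B_s=0$, which gives 1). Let $\varphi^0$ be the phase obtained from the potential $\sec^2X$. The ray labels $q(s,X)$ for the two potentials differ by $O(\lam_0/\delta)$, which gives 3). Note also that $\|B(s)\|_{L^2(\IR)}=\|g\|_{L^2(\IR)}$ and $|B|\lesssim|\tau|^{-1/2}$.

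\smallskip\noindent{\it Near the focus.} Let $|\tau|\le2\delta$, and let $\zeta(X)$ be a fixed cutoff, equal to $1$ near $0$ and supported in $|X|<1/2$. Set
\[
\psi^{in}=\frac{e^{-i\pi/4}\zeta(X)}{\sqrt{2\pi\hbar}}\int g(q)|k_q|^{1/2}e^{i\Phi/\hbar}\,dq,\qquad\Phi(s,X,q)=S+k(X-Q).
\]
Then $\Phi_X=k$, $\Phi_s=-H+k_s(X-Q)$ and $\Phi_q=k_q(X-Q)$. By (\ref{near}) we may use $k$ as the variable of integration, and in that variable
\begin{equation}\label{phik}
\Phi_k=X-Q,\qquad\Phi_{kk}=-Q_q/k_q .
\end{equation}
For any amplitude $c(X,q)$ supported in $|X|\le\frac12$, $|q|\le1$, we have
\begin{equation}\label{planch}
\Big\|\hbar^{-1/2}\int c\,e^{i\Phi/\hbar}dq\Big\|_{L^2(\IR)}\lesssim\sup|c_X| .
\end{equation}
To see this, write $c(X,q)=\int_{-1/2}^Xc_X(X',q)\,dX'$ and apply Plancherel's theorem in $k$ for each $X'$. This gives the first two bounds of 2) for $\psi^{in}$.

The function $V(X)-\Phi_s^2+\Phi_X^2$ vanishes at $X=Q$, so it is $\Phi_q$ times a function with bounded derivatives. One integration by parts in $q$, followed by (\ref{planch}), yields
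\begin{equation}\label{resin}
\|(\hbar^2\Box+V)\psi^{in}\|_{L^2(\IR)}\lesssim\hbar\,\E^{-C}.
\end{equation}

\smallskip\noindent{\it Gluing.} Let $\delta\le|\tau|\le2\delta$. By (\ref{jac}), (\ref{near}) and (\ref{phik}), we have $-\Phi_{kk}/\tau\asymp1$, and the higher $k$-derivatives of $\Phi/\tau$ are bounded. We apply stationary phase \cite[Section 7.7]{Ho} with the large parameter $|\tau|/\hbar$, integrating by parts where there is no critical point. The critical point is given by $Q=X$. There $\Phi=\varphi$ and $\Phi_s=\varphi_s$, and $\Phi_{qq}=-k_qQ_q$ has the sign of $-\tau$. The leading term is thus $\psi^{out}$, and
\[
|\psi^{in}-\psi^{out}|+|\hbar\partial_s(\psi^{in}-\psi^{out})|\lesssim\hbar\,\delta^{-C}.
\]
Fix $\rho\in C_c^\infty(-2,2)$ with $0\le\rho\le1$ and $\rho=1$ on $[-1,1]$, and put
\[
\psi=\rho(\tau/\delta)\psi^{in}+(1-\rho(\tau/\delta))\psi^{out}.
\]
The derivatives of $\rho$ contribute $O(\hbar^2\delta^{-C})$ to the residual. By (\ref{resout}) and (\ref{resin}), the integral in 2) is $O(\hbar\delta\E^{-C}+\hbar^2\delta^{-C})$. This completes the proof of 2).

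\smallskip\noindent{\it Pointwise bounds.} We use van der Corput's lemma \cite[Chapter VIII]{St}: if $|\partial_k^m\Phi|\ge\vartheta$ on an interval, with $\Phi_k$ monotone when $m=1$, then
\[
\Big|\int c\,e^{i\Phi/\hbar}dk\Big|\lesssim(\hbar/\vartheta)^{1/m}\Big(\sup|c|+\int|c_k|\,dk\Big).
\]
The amplitudes of $\psi^{in}$, $\hbar\psi^{in}_s$ and $\hbar\psi^{in}_X$ have uniformly bounded variation. Taking $m=2$ gives $\psi^\sharp\lesssim|\tau|^{-1/2}$ wherever (\ref{jac}) holds. Together with the trivial bound $\hbar^{-1/2}$, this settles the tuned mode.

For a detuned mode and $|\tau|\le C_0\lam_0$, formulas (\ref{near}) and (\ref{detuned}) show that $Q/\lam_0$ is, up to $O(\lam_0)$, a cubic polynomial in $\sin q$. Its coefficients are bounded, and its leading coefficient is bounded away from zero. Hence $\sum_{m=2}^4|\partial_k^m\Phi|\gtrsim\lam_0$, while $\partial_k^m\Phi=O(\lam_0)$ for $2\le m\le5$. We can then split the range of $k$ into a bounded number of intervals, on each of which the lemma applies with $\vartheta\asymp\lam_0$ and some $m\in\{2,3,4\}$. This gives $\psi^\sharp\lesssim\hbar^{-1/2}(\hbar/\lam_0)^{1/4}$. Since $\hbar\le\lam_0$, the same bound holds for $|\tau|\ge C_0\lam_0$, and 4) follows.

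\smallskip\noindent{\it The limit.} For the tuned mode, (\ref{rays}) gives $Q=0$ and $k=-\tan q$ at $s=\pi/2$. At that time $S_q=0$, so $S$ equals its value $-\pi/2$ on the ray $q=0$. Thus, for bounded $(t,\xi)$,
\[
\Phi(\tfrac\pi2+ht,h\xi,q)=-\tfrac\pi2-h(\xi\tan q+t\sec q)+O(h^2).
\]
Our choice of $h$ makes $e^{-i\pi/(2h)}=-1$, and the locally uniform convergence in 5) follows. For bounded $t$ and large $|\xi|$, the function $\Phi_k$ is monotone and $|\Phi_k|\gtrsim h|\xi|$. The case $m=1$ then gives $h^{1/2}|\psi|\lesssim1/|\xi|$, so the convergence is uniform in $\xi$.
\end{proof}

\subsection{An approximate solution}

For $0\le t\le t_1$ we define
\[
z=\sum_{j\le1/\E}z_j,\qquad z_j=-\lam e^{-\beta s}c_j\,w^{-1/2}\,\re\psi_j(s,X)\,e_j(\theta).
\]
These functions vanish on $\partial\Omega$, and
\begin{equation}\label{zj}
|z_j|+|\partial_tz_j|+|\nabla z_j|\lesssim\lam_0e^{-\beta s}j^{-2}\psi_j^\sharp .
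\end{equation}
Let $\omega(t)=\sum_j(\|z_j\|_\infty+\|\partial_tz_j\|_\infty)$. Since $\lam_0(\hbar\lam_0)^{-1/4}\le h^{1/9}$, Lemma \ref{wave}(4) shows that the detuned modes contribute $O(h^{1/9})$ to $\omega$, and that
\begin{equation}\label{omega}
\int_0^{t_1}\omega\,dt\lesssim\frac{\lam_0}h,\qquad\int_{|\tau|\le4\delta}\omega\,dt\lesssim\frac{\lam_0}h\,\delta^{1/2}.
\end{equation}
For the tuned mode, by treating $\beta|\tau|\le1$ and $\beta|\tau|>1$ separately, we get
\begin{equation}\label{z1}
\|z_1\|_\infty\lesssim e^{-\beta\tau}(1+|\tau|/h)^{-1/2}\lesssim(1+|\tau|/h)^{-1/2}+h^{1/9}.
\end{equation}
In particular $z$ is bounded. We write $\cL=\partial_t^2+\alpha\partial_t-\Delta$.

The quadratic terms in $\lam F(u_\lam+z)$ are too large to be discarded over the time $t_1$. They are nonresonant for reasons of parity, so they can be removed by a corrector, as in the normal form method \cite{Sh}.

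\begin{lemma}\label{approx}
There is a real function $b$, vanishing on $\partial\Omega$, whose derivatives in $(t,x,y)$ of orders $0$, $1$ and $2$ are $O(\lam_0^3\delta^{-C})$, and such that $a=u_\lam+z+b$ has the following properties.
\begin{enumerate}
\item $\|\nabla a(0)\|+\|a_t(0)\|\lesssim\E^{1/3}$, $\ \|\Delta a\|\lesssim1/h$, and $\ \lam\int_0^{t_1}\|a_t\|_\infty\,dt\lesssim L^{3/4}$.
\item If $M<1$ is fixed and $a\le M$ on $[0,t_*]\times\Omega$, where $t_*\le t_1$, then $R:=\cL a-\lam F(a)$ satisfies $\int_0^{t_*}\|R\|\,dt\lesssim\delta^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $f$ \emph{negligible} if $\int\|f\|\,dt\lesssim\delta^{1/4}$. We shall use two kinds of negligible terms.
\begin{itemize}
\item[(i)] Terms that are $O(\lam_0^4\delta^{-C})$. For these the integral is $O(\lam_0^4h^{-3/2}\delta^{-C})$.
\item[(ii)] Terms supported in $|\tau|\le4\delta$ and bounded by $C\lam_0(\lam_0+\omega)\sum_j|z_j|$. Since $\sum_j\|z_j\|\lesssim\lam_0h^{-1/2}$, estimate (\ref{omega}) bounds the integral by $C(\lam_0^2/h)^{3/2}\delta^{1/2}$.
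\end{itemize}

We have $(\partial_t^2+\alpha\partial_t)(e^{-\beta s}f)=e^{-\beta s}h^2(\partial_s^2-\beta^2)f$ and
\[
h^2\Box+j^2w^{-2}=j^2(\hbar^2\Box+V_j)+2\lam+p_j\lam^2w^2 .
\]
By (\ref{lap}) and Lemma \ref{wave}(2), it follows that
\begin{equation}\label{Lz}
\cL z=2\lam z+\lam^2w^2\sum_jp_jz_j+\hbox{negligible terms}.
\end{equation}
Indeed, the time integral of the $L^2$ norm of the error is at most $C\lam_0h^{-3/2}\big(\sum_jj^{-1}\hbar\,\delta^{1/2}+h^2\delta^{-C}\big)$.

Next, $F(u)=1+2u+3u^2+\dots$, and its derivatives are bounded on each half-line $(-\infty,M']$ with $M'<1$. Taylor's formula at $u_\lam$ and Lemma \ref{static}(2) give
\[
\lam F(a)=\lam F(u_\lam)+2\lam z+6\lam^2w^2Pz+3\lam z^2+O\big(\lam_0(|b|+\lam_0^2|z|+\lam_0z^2+|z|^3)\big).
\]
We know that $|z|\lesssim1$, and that $|z|\lesssim\lam_0\delta^{-1/2}$ for $|\tau|\ge4\delta$. So for $b$ of the stated size, the remainder is a sum of terms of types (i) and (ii). In view of (\ref{Lz}), part 2) will follow if, up to negligible terms,
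\[
\cL b=\cN:=3\lam z^2+\lam^2w^2\sum_j(6P-p_j)z_j .
\]

The part $\rho(\tau/2\delta)\cN$ is of type (ii). By Lemma \ref{wave}(3), the rest is a sum of $O(\E^{-2})$ terms $\lam^3D(s,X)f(\theta)e^{i\Theta/h}$, with $D$ tame and $f$ even. In each term, one of the following holds:
\[
\begin{array}{lll}
\Theta=\pm j\varphi_j\pm l\varphi_l,\quad&f=e_je_l,\quad&m:=\pm j\pm l\ \hbox{ is even};\\[1mm]
\Theta=\pm j\varphi_j,&f=(6P-p_j)e_j,\quad&m:=\pm j,\ \hbox{ and }f\perp e_j .
\end{array}
\]
In both cases $\Theta_s^2-\Theta_X^2=m^2w^{-2}+O(\lam_0\delta^{-C})$ on the support of $D$. The even function
\[
\tilde f(\theta)=c\cos m\theta-\int_0^\theta\frac{\sin m(\theta-\theta')}m\,f(\theta')\,d\theta'
\]
solves $-\tilde f''-m^2\tilde f=f$, the kernel being $\theta-\theta'$ when $m=0$. If $m$ is even, then $|\cos(m\pi/2)|=1$, and we choose $c$ so that $\tilde f(\pm\pi/2)=0$. If $m=\pm j$, this boundary condition holds with $c=0$, because $f\perp e_j$. In both cases $\tilde f$ is tame, and (\ref{lap}) gives
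\[
\cL\big(w^2D\tilde fe^{i\Theta/h}\big)=Dfe^{i\Theta/h}+O(\lam_0\delta^{-C}).
\]
Let $b$ be the real part of the sum of the functions $\lam^3w^2D\tilde fe^{i\Theta/h}$. It has the stated size, and the remaining error is of type (i). This proves 2).

The last two bounds in 1) follow from Lemma \ref{wave}(2), (\ref{omega}) and (\ref{scales}). At $t=0$ we have $z_t=-\beta hz$ and $z=-\lam\chi w^2P_\E$, where $P_\E=\sum_{j\le1/\E}c_je_j$. Therefore
\[
-\Delta a(0)=\lam(1+\chi P_\E'')+O(\lam_0^2).
\]
The function $1+P_\E''$ has norm $O(\E^{1/2})$ in $L^2(d\theta)$, and $\{\chi\ne1\}$ meets $\Omega$ in an area $O(\E/h)$. So $\|\Delta a(0)\|\lesssim\lam_0h^{-1/2}\E^{1/2}$, and the first bound in 1) follows.
\end{proof}

\subsection{Energy estimates and touchdown}

We now compare $a$ with the solution $u$ of $(H_{\lam,\alpha})$.

\begin{lemma}\label{H2}
Fix $M'<1$. As long as $u\le M'$, we have $\|\Delta u\|\lesssim1/h$ for $t\le t_1$. If $\alpha>0$, the restriction $t\le t_1$ is not needed.
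\end{lemma}

\begin{proof}
The energy inequality gives $\|u_t\|^2+\|\nabla u\|^2\le2\lam\int_\Omega(G(u)-1)\lesssim\lam h^{-1/2}\|u\|$. Hence $\|u_t\|\lesssim\lam h^{-1/2}$. The function $u_t$ is a finite energy solution of $\cL u_t=\lam F'(u)u_t$ with initial data $(0,\lam)$. Since $\alpha\le1\le-\Delta$, the evolution generated by $\cL$ has norm $O(e^{-\alpha t/2})$ on $H^1_0\times L^2$. By Duhamel's formula,
\[
\|u_{tt}\|\lesssim\lam h^{-1/2}\big(1+\lam\min\{t,1/\alpha\}\big)\lesssim1/h .
\]
The equation now gives the bound on $\Delta u$.
\end{proof}

\begin{lemma}\label{stab}
Fix $M<1$, and suppose that $a\le M$ on $[0,t_*]\times\Omega$, where $t_*\le t_1$. Then for small $h$ we have $T>t_*$, and $r=u-a$ satisfies
\[
\|r_t\|+\|\nabla r\|\le\E^{1/4},\qquad\|r\|_\infty\le\E^{1/5}\qquad\hbox{on }[0,t_*].
\]
\end{lemma}

\begin{proof}
Consider an initial time interval on which $u\le M':=(1+M)/2$, and set
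\begin{equation}\label{E}
E=\frac12\big(\|r_t\|^2+\|\nabla r\|^2\big)-\lam\int_\Omega\big(G(a+r)-G(a)-F(a)r\big).
\end{equation}
Since $\lam$ is small, $E\asymp\|r_t\|^2+\|\nabla r\|^2$. From $\cL r=\lam(F(a+r)-F(a))-R$ we obtain
\begin{equation}\label{dE}
E'=-\alpha\|r_t\|^2-\langle R,r_t\rangle-\lam\int_\Omega\big(F(a+r)-F(a)-F'(a)r\big)a_t .
\end{equation}
So $E'\le C\|R\|E^{1/2}+C\lam\|a_t\|_\infty E$. By Gronwall's lemma, Lemma \ref{approx} and (\ref{scales}),
\[
E^{1/2}\lesssim e^{CL^{3/4}}\big(\E^{1/3}+\delta^{1/4}\big)\ll\E^{1/4}.
\]
Lemmas \ref{approx} and \ref{H2} give $\|\Delta r\|\lesssim1/h$, and (\ref{BG}) then gives $\|r\|_\infty\le\E^{1/5}$. Thus $u$ cannot reach the level $M'$ on $[0,t_*]$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:} Since $\lam^*(\Omega)\ge2/27$ and $\lam_0\to0$, we have $8\lam_0<\eta\lam^*(\Omega)$ for small $h$.

\smallskip\noindent{\it Global existence.} Let $\alpha>0$ and $\lam\in I$. All modes are detuned, so $\|a\|_\infty\lesssim h^{1/9}$ on $[0,t_1]$. By Lemma \ref{stab}, $T>t_1$ and $u=o(1)$ uniformly up to time $t_1$. Put $v=u-u_\lam$. By (\ref{zj}) and Lemma \ref{wave}(2), at time $t_1$ we have
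\[
\|v_t\|+\|\nabla v\|\lesssim\lam_0h^{-1/2}e^{-5\pi\beta/4}+\E^{1/4}\lesssim L^{-9/16}.
\]
For $t\ge t_1$, define $E$ by (\ref{E}) with $(u_\lam,v)$ in place of $(a,r)$. Then (\ref{dE}) reads $E'=-\alpha\|v_t\|^2$. As long as $u\le1/2$, Lemma \ref{H2} and (\ref{BG}) give
\[
\|v\|_\infty\lesssim L^{1/2}L^{-9/16}+h\lesssim L^{-1/16}.
\]
Hence $u$ never reaches $1/2$. It is global, and $|u|\le\eta$ for small $h$. Finally, $\tilde E=E+\frac\alpha4\langle v,v_t\rangle$ is comparable to $E$, and
\[
\tilde E'=-\tfrac{3\alpha}4\|v_t\|^2-\tfrac\alpha4\big(\|\nabla v\|^2+\alpha\langle v,v_t\rangle+O(\lam)\|v\|^2\big)\le-c\alpha\tilde E .
\]
So $v\to0$ in $H^1_0$. Since $v$ is bounded in $H^2$, the convergence is also uniform.

\smallskip\noindent{\it Touchdown.} Let $\lam=\lam_0$, and write $t_f=\pi/(2h)$. By Lemma \ref{wave}(5) and the smallness of the detuned modes,
\begin{equation}\label{limit}
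a(t_f+t,x,y)-AZ(t,X/h,\theta)\to0
\end{equation}
uniformly on $\Omega$ for bounded $t$. Moreover $(a,a_t)(t_f+t,x,y)\to A(Z,Z_t)(t,x,y)$ locally uniformly.

Let $d=(4A\sup|Z_y|)^{-1}$. By (\ref{z1}), $a\le1/2$ up to time $t_f-C_1$, for a suitable constant $C_1$. By (\ref{limit}) and (\ref{level}), there is then $M<1$, independent of $h$, such that $a\le M$ up to time $t_f+t_0-d$. Lemma \ref{stab} applies, and gives
\begin{equation}\label{data}
(u,u_t)(t_f+t_0-d)\to A(Z,Z_t)(t_0-d)\quad\hbox{in }L^2_{loc}\hbox{ of the open strip}.
\end{equation}
By (\ref{level}) there are $t_2\in(t_0,t_0+d]$ and a point $(x_2,y_2)$ with $AZ(t_2,x_2,y_2)>1$. This point is at distance more than $4d$ from the boundary of the strip. Hence the cone
\[
\Gamma=\big\{t>t_0-d,\ \ |(x,y)-(x_2,y_2)|<t_0+2d-t\big\}
\]
contains $(t_2,x_2,y_2)$, and its closed base lies in $\Omega$ for small $h$.

Suppose that $T>t_f+t_0+2d$ along a sequence $h\to0$. The function $U=e^{\alpha t/2}u(t_f+t,\cdot)$ then satisfies
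\[
\big(\partial_t^2-\Delta-\tfrac{\alpha^2}4\big)U=\lam e^{\alpha t/2}F(u)\ge0\quad\hbox{in }\Gamma .
\]
In the plane, the forward fundamental solution of this operator is
\[
\frac{\cosh\big(\frac\alpha2\sqrt{t^2-x^2-y^2}\big)}{2\pi\sqrt{t^2-x^2-y^2}}\quad\hbox{for }t>\sqrt{x^2+y^2},
\]
which is positive. So the solution $U_0$ of the homogeneous equation in $\Gamma$, with the same Cauchy data as $U$, satisfies $U_0\le U\le e^{\alpha t/2}$. By (\ref{data}), and since $\alpha\to0$, $U_0$ converges to $AZ$ in the sense of distributions on $\Gamma$. Thus $AZ\le1$ in $\Gamma$, a contradiction. Hence $T<\infty$ for all small $h$. \hfill$\Box$

\section{Effect of the damping on the dynamic pull-in voltage}

We now fix the domain and vary $\alpha$. The notation of section 2 is no longer in force.

\begin{thm}\label{damping}
Let $\Omega\subset\IR^N$, $N\le3$, be a smooth bounded domain. There are constants $0<\alpha_0<\alpha_1$, depending on $\Omega$, such that:
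\begin{enumerate}
\item If $\alpha\ge\alpha_1$ and $\lam\le\lam^*$, the solution of $(H_{\lam,\alpha})$ is global and converges uniformly to $u_\lam$.
\item If $\alpha\ge0$ and $\lam>\lam^*$, it touches down.
\item If $\alpha\le\alpha_0$ and $\lam\ge\lam^*-\alpha_0$, it touches down.
\end{enumerate}
\end{thm}

\begin{cor}
For $\alpha\ge\alpha_1$, the dynamic pull-in voltage exists and $\lam^{dyn}=\lam^*$.
\end{cor}

\begin{remark}\rm
The main assertion is 1). Parts 2) and 3) come from Kaplan's eigenfunction method \cite{K}, and bounds of the type 2) are well known; see \cite{LW}. For a mass-spring model that includes the Casimir force, Akintsov et al.\ \cite{ANAQ} report that the static and dynamic thresholds coincide above a finite damping. For $x''+\alpha x'+x=\lam F(x)$, the strict inequality is stated in \cite{F2} for all $\alpha$. However, when $\alpha\ge2$ the kernel of the left side is positive, so the solution stays below the smallest equilibrium and the two thresholds are equal. For the membrane we replace this positivity by an invariant cone, in the manner of the theory of inertial manifolds (see \cite{CKZ}).
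\end{remark}

For part 1) we rescale time and write the equation as
\begin{equation}\label{kappa}
\kappa u_{tt}+u_t-\Delta u=\lam F(u),\qquad\kappa=\alpha^{-2}\le\tfrac12,\quad\lam\le\lam^*.
\end{equation}
Let $M=(1+\|u^*\|_\infty)/2$. Constants below depend only on $\Omega$. The first lemma is a uniform estimate of the kind used by Hale and Raugel \cite{HR}.

\begin{lemma}\label{unif}
As long as $u\le M$, we have $\|u\|_{H^2}+\|u_t\|\le C$. If $\kappa_n\to0$ and $\lam_n\to\lam$, then on any bounded time interval the corresponding solutions $u_n$ exist and stay below $M$ for large $n$. They converge in $H^1_0\cap C(\overline\Omega)$, uniformly on that interval, to the solution $p$ of Proposition \ref{known}(3).
\end{lemma}

\begin{proof}
The energy identity gives $\frac12\|\nabla u\|^2+\int_0^t\|u_t\|^2\le\lam\int_\Omega(G(u)-1)\le C\|u\|$. Hence $\int_0^t\|u_t\|^2\le C$. Let
\[
J=\|\kappa u_{tt}+u_t\|^2+\|\kappa u_{tt}\|^2+2\kappa\|\nabla u_t\|^2 .
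\]
The energy identities for the equation satisfied by $u_t$ yield
\[
\tfrac12J'=-\|\nabla u_t\|^2-\kappa\|u_{tt}\|^2+\lam\langle F'(u)u_t,2\kappa u_{tt}+u_t\rangle\le C\|u_t\|^2 .
\]
Since $J(0)=2\lam^2|\Omega|$, $J$ is bounded. So is $\|u_t\|$, and so is $\|\Delta u\|$ by (\ref{kappa}).

Now stop each $u_n$ at the first time its maximum equals $M$, if there is one. The embedding $H^2\subset H^1\cap C(\overline\Omega)$ is compact, so the Arzel\`a--Ascoli theorem applies to the stopped functions. Up to the limit of the stopping times, any limit is a weak solution of the parabolic problem, and hence equals $p$. Since $p\le u^*<M$, no stopping occurs for large $n$.
\end{proof}

Let $\phi_\lam>0$ be the first eigenfunction of $\cA_\lam$, with $\|\phi_\lam\|=1$. We decompose
\[
v:=u-u_\lam=y\phi_\lam+z,\qquad z\perp\phi_\lam,
\]
and put $\cN=\lam\big(F(u_\lam+v)-F(u_\lam)-F'(u_\lam)v\big)$. By convexity, $0\le\cN\le Cv^2$ while $u\le M$. The equation becomes
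\begin{equation}\label{v}
\kappa v_{tt}+v_t+\cA_\lam v=\cN .
\end{equation}
The second eigenvalue of $\cA_\lam$ is at least that of $\cA_{\lam^*}$, which is positive. Hence $\langle\cA_\lam z,z\rangle\asymp\|z\|_{H^1}^2$, uniformly in $\lam$.

\begin{lemma}\label{para}
Let $\lam=\lam^*$, and decompose $v=p-u^*$ as above. Then $y<0$ for all $t$. As $t\to\infty$, we have $y\to0$ and $\|z\|_{H^1}=o(|y|)$.
\end{lemma}

\begin{proof}
Here (\ref{v}) holds with $\kappa=0$, and $v\le0$, $\|v\|_\infty\to0$. Since $\mu_1(\lam^*)=0$,
\[
0\le y'=\langle\cN,\phi_{\lam^*}\rangle\le C\|v\|_\infty|y| .
\]
So $y$ stays negative and $y'=o(|y|)$. The quantity $q=\langle\cA_{\lam^*}z,z\rangle$ satisfies
\[
q'\le-\|\cA_{\lam^*}z\|^2+\|\cN\|^2\le-cq+o(1)(y^2+q).
\]
Therefore $(q/y^2)'\le-(c-o(1))\,q/y^2+o(1)$, and $q/y^2\to0$.
\end{proof}

For solutions of (\ref{kappa}) we introduce
\[
Y=y+\kappa y',\qquad W=\kappa(y')^2+\mathcal W[z],\qquad
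\mathcal W[z]=\kappa\|z_t\|^2+\langle\cA_\lam z,z\rangle+\tfrac12\|z\|^2+\kappa\langle z,z_t\rangle .
\]
Since $\kappa\le1/2$, we have $\mathcal W[z]\asymp\kappa\|z_t\|^2+\|z\|_{H^1}^2$.

\begin{lemma}\label{cone}
There is $r_0>0$ with the following property. Let $\kappa\le r_0$ and $0\le\lam^*-\lam\le r_0$. Suppose that $u<M$ up to a time at which
\begin{equation}\label{trap}
-r_0<Y<0,\qquad W<Y^2 .
\end{equation}
Then $u$ is global and converges uniformly to $u_\lam$.
\end{lemma}

\begin{proof}
Write $\mu_1=\mu_1(\lam)\ge0$, which is small when $r_0$ is small. From (\ref{v}) we get
\begin{equation}\label{Y}
Y'=\langle\cN,\phi_\lam\rangle-\mu_1y,\qquad\big(\kappa(y')^2\big)'\le-(y')^2+(Y')^2,
\end{equation}
and
\begin{equation}\label{W}
\mathcal W[z]'=-(2-\kappa)\|z_t\|^2-\langle\cA_\lam z,z\rangle+\langle\cN,2z_t+z\rangle\le-c\,\mathcal W[z]+C\|\cN\|^2 .
\end{equation}
Consider a time interval, starting at the given time, on which $u\le M$, $-r_0\le Y\le0$ and $W\le Y^2$. We show that all these inequalities remain strict on it.

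We have $|y-Y|\le\sqrt\kappa\,|Y|\le|Y|/2$. So $y\le0$ and $\|v\|_{H^1}\le C|Y|$. By Lemma \ref{unif} and interpolation, $\|v\|_\infty\le C|Y|^{1/2}$, which gives $u<M$. Next, $\|\cN\|\le C\|v\|_{L^4}^2\le CY^2$. Since $\cN\ge0$, (\ref{Y}) gives
\[
0\le Y'\le C(\mu_1+|Y|)|Y| .
\]
So $Y$ is nondecreasing and cannot reach $0$ in finite time. Finally, at a time where $W=Y^2$, (\ref{Y}) and (\ref{W}) would give
\[
(W-Y^2)'\le-cY^2+C(\mu_1+|Y|)Y^2<0,
\]
so there is no first such time.

Hence (\ref{trap}) and $u<M$ persist, and $u$ is global. Since $\cN\ge cv^2$, we have $Y'\ge c\int_\Omega v^2\phi_\lam\ge c'Y^2$. Thus $Y\to0$, and $\|v\|_\infty\to0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{damping}:} 1) If the claim is false, its conclusion fails along some sequence $\kappa_n\to0$, $\lam_n\to\lam\in[0,\lam^*]$, with $\lam_n\le\lam^*$.

Suppose that $\lam=\lam^*$. By Lemma \ref{para}, there is a time at which $p$ satisfies (\ref{trap}), with $Y$ and $W$ computed for $\kappa=0$. By Lemma \ref{unif}, at that time $u_n\to p$ in $H^1_0$ and $\partial_tu_n$ is bounded in $L^2$. Also $u_{\lam_n}\to u^*$ and $\phi_{\lam_n}\to\phi_{\lam^*}$ in $H^1_0$. So $u_n$ satisfies (\ref{trap}) for large $n$, and Lemma \ref{cone} gives a contradiction.

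Suppose that $\lam<\lam^*$. The operators $\cA_{\lam_n}$ are then uniformly coercive on all of $H^1_0$ for large $n$. The computation (\ref{W}) applies to $v=u_n-u_{\lam_n}$ itself, and gives $\mathcal W[v]'\le-c\,\mathcal W[v]+C\,\mathcal W[v]^2$ while $u_n\le M$, with constants that now depend on $\lam$. By Lemma \ref{unif} we also have $\|v\|_\infty\le C\,\mathcal W[v]^{1/4}$. So once $\mathcal W[v]$ is below a level independent of $n$, the solution is global and converges uniformly to $u_{\lam_n}$. Since $p(t)\to u_\lam$ in $H^1_0$, Lemma \ref{unif} shows that this happens for large $n$. This is again a contradiction.

\smallskip
2) We return to the time scale of $(H_{\lam,\alpha})$, and suppose that $u$ is global. Let $\phi$ be the multiple of $\phi_{\lam^*}$ with integral $1$, and set
\[
y=\int_\Omega(u-u^*)\phi,\qquad\Lambda=F(u^*)+F'(u^*)(u-u^*),\qquad D=F(u)-\Lambda .
\]
Then $y<1$, $y(0)=y_0\in(-1,0)$ and $y'(0)=0$. Since $\mu_1(\lam^*)=0$,
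\begin{equation}\label{kaplan}
y''+\alpha y'=\int_\Omega\big(\lam F(u)-\lam^*\Lambda\big)\phi .
\end{equation}
By strict convexity, $D\ge c\,\varpi(u-u^*)$, where $\varpi(v)=\sqrt{1+v^2}-1$. If $\lam>\lam^*$, then $\lam F(u)-\lam^*\Lambda=(\lam-\lam^*)F(u)+\lam^*D$. This is bounded below by a positive constant, by the first term where $u\ge-1$ and by the second elsewhere. Hence $y\to\infty$, which is impossible.

\smallskip
3) By 2) we may assume $\lam^*-\alpha_0\le\lam\le\lam^*$, and we take $\alpha_0\le\lam^*/2$. Suppose that $u$ is global. We have $\lam F(u)-\lam^*\Lambda=\lam D-(\lam^*-\lam)\Lambda$ and $\Lambda\le C$. So (\ref{kaplan}) and Jensen's inequality give
\[
y''+\alpha y'\ge c\,\varpi(y)-C\alpha_0 .
\]
Either $y$ reaches $y_0/2$ by time $1$, or $\varpi(y)\ge\varpi(y_0/2)$ on $[0,1]$. In both cases, for small $\alpha_0$, there is $t'\le1$ with $y'(t')\ge c_0$, where $c_0>0$ does not depend on $\alpha_0$. The inequality $y''+\alpha y'\ge-C\alpha_0$ then shows, for small $\alpha_0$, that $y(t')\ge-2$ and that $y'\ge c_0/2$ on $[t',t'+6/c_0]$. Thus $y$ reaches $1$, a contradiction. \hfill$\Box$

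\end{document}
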